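# The fully inhomogeneous free fermion six vertex model: local law and Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Borodin, Petrov and Wheeler obtained the inhomogeneous discrete sine process as a bulk limit of their FG processes, assuming that all parameters are constant outside a window of bounded size. We remove this assumption. For arbitrary row and column parameters in five ordered intervals, we prove the bulk limit with the optimal error $O(1/N)$ and determine the mean height up to $O(1)$. We also prove that the height fluctuations converge to the Gaussian free field, and obtain Tracy–Widom fluctuations along an arc of the arctic curve.

## 1. Introduction

### 1.1 The model

Fix disjoint compact real intervals $X<W<Y<P<Q$. An *environment* consists of an integer $N$ and arbitrary numbers, possibly depending on $N$,
$$x_1,\dots,x_N\in X,\qquad w_t\in W,\ p_t\in P\quad(t\ge1),\qquad y_a\in Y,\ q_a\in Q\quad(a\ge1).$$

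Let $N$ edge-disjoint up-right paths enter the quadrant from below in columns $1,\dots,N$. An empty vertex has weight $1$. The other weights in row $t$ and column $a$ are as follows, with $(w,p,y,q)=(w_t,p_t,y_a,q_a)$.

| bottom→top | bottom→right | left→right | left→top | two paths |
|---|---|---|---|---|
| $\frac{q-p}{q-w}$ | $\frac{p-w}{q-w}$ | $\frac{y-w}{q-w}$ | $\frac{q-y}{q-w}$ | $\frac{p-y}{q-w}$ |

If the paths leave row $T$ in columns $j_1>\dots>j_N$, the configuration gets the additional weight
$$\frac{\det[\varphi_{j_k}(x_i)]_{i,k=1}^N}{\prod_{i<k}(x_i-x_k)},\qquad \varphi_j(x)=\frac1{y_j-x}\prod_{l<j}\frac{x-q_l}{x-y_l}.$$
After normalization this is the ascending FG process of [ABPW, Theorem 1.5 and §6.2], where $p_t=\theta_t^{-2}w_t$ and $q_a=s_a^{-2}y_a$. It describes random domino tilings of a half-strip [ABPW, Theorem 1.9]. The law of the first $t$ rows does not depend on $T\ge t$ (see Proposition 2.1), so we take $T=\infty$.

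The face $F=(t,a)$ lies above row $t$ and to the right of column $a$. Its *height* $h(F)$ is the number of paths leaving row $t$ in columns $>a$. Write $\bar h=h-\mathbb Eh$, and set
$$E_F(u)=\prod_{k\le N}\frac{u-y_k}{u-x_k}\prod_{j\le a}\frac{u-q_j}{u-y_j}\prod_{i\le t}\frac{u-w_i}{u-p_i},\qquad S_F=\log E_F .$$
On the upper half-plane $\mathbb H$ each linear factor is given its argument in $(0,\pi)$. We will see that $S_F$ has at most one critical point $\zeta_F$ in $\mathbb H$.

An edge $e$ separates two faces $e^\pm$ and carries two parameters:

- for a vertical edge, $e^+=(t,a-1)$, $e^-=(t,a)$ and $(\kappa_e,\lambda_e)=(y_a,q_a)$;
- for a horizontal edge, $e^+=(t,a)$, $e^-=(t-1,a)$ and $(\kappa_e,\lambda_e)=(w_t,p_t)$.

Its occupation variable is $\eta_e=h(e^+)-h(e^-)$. Write $e'\prec e$ if $e\ne e'$ and an up-right path leads from $e'$ to $e$. Define
$$f_e(u)=\frac{E_{e^+}(u)}{u-\kappa_e}=\frac{E_{e^-}(u)}{u-\lambda_e},\qquad g_e(u)=\frac{\kappa_e-\lambda_e}{(u-\lambda_e)E_{e^+}(u)},$$
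$$K^z(e,e')=-\frac1{2\pi i}\int_{\bar z}^{z}f_{e'}(u)g_e(u)\,du\qquad(z\in\mathbb H).$$
The arc crosses $\mathbb R$ between $Y$ and $P$ if $e'\prec e$, and to the left of $W$ otherwise. The kernel $K^z$ involves only the parameters between $e$ and $e'$. On vertical edges it is the inhomogeneous sine kernel $K^z_{\rm 2d}$ of [ABPW].

### 1.2 Previous results

The main probabilistic theorem of [ABPW] (Theorem 1.11 there) gives convergence of the vertical-edge kernel to $K^z_{\rm 2d}$. It assumes that all $x_k$ are equal and that the other parameters are constant outside a window of fixed size. Section 10.1 of that paper notes that this restricts the limit shape and the global fluctuations, and leaves the edge open.

More is known under other restrictions.

- **Inhomogeneity in one direction.** Constant column parameters give a Schur process. For local limits and the Gaussian free field in models of this type, see [OR, BF, BG]. Bufetov, Petrov and Zografos [BPZ] found fluctuations of order $\sqrt N$ for Aztec diamonds with weights random in one direction.
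- **Periodicity.** Limit shapes and local limits are obtained in [BB, BT, BBG], and the Gaussian free field in [BN]. The exact formulas of [BT, BBG] allow arbitrary Fock weights, but their asymptotics concern periodic parameters.
- **Other inhomogeneous models.** Arc integrals like $K^z$ occur for dimers on infinite graphs [K2, BCT]. Assiotis [As] treats a short-time limit in inhomogeneous space. Stéphan [St] studies slowly varying weights with domain wall boundary conditions by hydrodynamic arguments.

To my knowledge, no earlier result gives the local limit or the Gaussian free field for these finite systems with arbitrary parameters in both directions.

### 1.3 Results

**Theorem 1 (local law).** Let $\mathcal K\subset\mathbb H$ be compact and $n\ge1$. There are $C,N_0$, depending only on $\mathcal K$, $n$ and the five intervals, with the following property. Take any environment with $N\ge N_0$ and any face $F$ with $\zeta_F\in\mathcal K$. If $1\le L\le\sqrt N$ and $e_1,\dots,e_n$ are distinct edges within distance $L$ of $F$, then
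$$\Big|\mathbb P(\eta_{e_1}=\dots=\eta_{e_n}=1)-\det\big[K^{\zeta_F}(e_i,e_j)\big]\Big|\le \frac{CL}{N}.$$
Moreover,
$$\Big|\mathbb Eh(F)-N+\tfrac1\pi\operatorname{Im}S_F(\zeta_F)\Big|\le C.$$

No convergence, periodicity or smoothness of the parameters is assumed. In every environment, every $z\in\mathbb H$ equals some $\zeta_F$ up to $O(1/N)$. The order $L/N$ is sharp. The kernel form of the estimate, Proposition 4.1(a), contains [ABPW, Theorem 1.11].

A *profile* consists of a probability measure $\mathbf x$ on $X$ and nondecreasing families of positive measures $\mathbf w_\tau,\mathbf y_\alpha,\mathbf p_\tau,\mathbf q_\alpha$ on $W,Y,P,Q$, each of mass equal to its index. For $m=(\tau,\alpha)$ put
$$\mu_m=\mathbf y_1-\mathbf x+\mathbf q_\alpha-\mathbf y_\alpha+\mathbf w_\tau-\mathbf p_\tau,\qquad s_m(u)=\int\log(u-\rho)\,d\mu_m(\rho).$$
An environment defines a profile by $\mathbf w_{t/N}=N^{-1}\sum_{i\le t}\delta_{w_i}$, and so on, with linear interpolation. Then $S_F=Ns_{F/N}$.

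Profiles *converge* if all these measures converge weakly. By Arzelà–Ascoli, every sequence of profiles has a convergent subsequence.

The *liquid region* $\mathcal L$ is the set of $m$ for which $s_m'$ has a zero $\zeta(m)\in\mathbb H$. Let $I$ be the open gap between $X$ and $W$. Lemma 3.2 shows that $\zeta:\mathcal L\to\mathbb H$ is a homeomorphism, and that its inverse $\chi$ extends to $I$. We write $\chi_N$ for this inverse in the $N$-th environment.

**Theorem 2 (Gaussian free field).** Suppose the profiles converge, and let $\mathcal L,\zeta$ belong to the limit. Put $\mathcal G(z,z')=\frac1{2\pi^2}\log\left|\frac{z-\bar z'}{z-z'}\right|$. For distinct $m_1,\dots,m_n\in\mathcal L$,
$$\mathbb E\prod_{i=1}^n\bar h(\lfloor Nm_i\rfloor)\longrightarrow\sum_{\text{pairings}}\ \prod_{\{i,j\}}\mathcal G\big(\zeta(m_i),\zeta(m_j)\big).$$
For every $\delta>0$, the field $\bar h(\lfloor N\,\cdot\,\rfloor)$ converges in law in $H^{-\delta}_{\rm loc}(\mathcal L)$ to the centered Gaussian field with covariance $\mathcal G(\zeta(\cdot),\zeta(\cdot))$.

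**Theorem 3 (edge).** Suppose the profiles converge, and fix $r\in I$. Put
$$(t,a_0)=\lfloor N\chi_N(r)\rfloor,\qquad \varkappa=\big(-\tfrac12S'''_{t,a_0}(r)\big)^{1/3}\asymp N^{1/3},\qquad \xi_b=S'_{t,b}(r)/\varkappa.$$
If the rightmost path leaves row $t$ in column $b^*$, then $\xi_{b^*}$ converges in law to the GUE Tracy–Widom distribution.

**Corollary 4 (random environment).** Let $(x_k)$, $(w_t,p_t)$ and $(y_a,q_a)$ be three independent i.i.d. sequences. Then Theorems 2 and 3 hold for almost every environment. Under the joint law of environment and paths,
$$N^{-1/2}\Big(h(\lfloor Nm\rfloor)-N+\tfrac N\pi\operatorname{Im}s_m(\zeta(m))\Big),\qquad m\in\mathcal L,$$
converges in finite-dimensional distributions to a centered Gaussian field with the covariance (7.1).

The main new tool is Lemma 3.3. It gives explicit descent contours that depend on the critical point but not on the distribution of the parameters. The steepest descent scheme is Okounkov's [Ok]. The moment method is Kenyon's [K1], with paths leaving through the arctic curve as in [BF, Pe].

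## 2. The kernel for all edges

Let $\Gamma$ be a positively oriented contour around $W\cup Y$ that leaves the other intervals outside. Put $\langle f,g\rangle=\frac1{2\pi i}\oint_\Gamma fg$. Let $f^X$ be the sum of the principal parts of a rational function $f$ at its poles in $X$.

The definitions give the telescoping identity
$$f_e(u)g_e(v)=\frac1{u-v}\left(\frac{E_{e^+}(u)}{E_{e^+}(v)}-\frac{E_{e^-}(u)}{E_{e^-}(v)}\right),\qquad f_eg_e=S'_{e^+}-S'_{e^-}.\tag{2.1}$$

**Proposition 2.1.** The occupied edges form a determinantal process with kernel
$$K(e,e')=\langle f^X_{e'},g_e\rangle-\Pi(e',e),\qquad \Pi(e',e)=\mathbf 1_{e'\prec e}\langle f_{e'},g_e\rangle .$$

For vertical edges this is [ABPW, Theorem 1.8]. The proof is an Eynard–Mehta argument as in [BR].

*Proof.* Take $T$ finite. By continuity we may assume that the $x_i$ are distinct.

At a vertex, let $\omega_{ij}$ be the one-path weight from the incoming edge $i$ to the outgoing edge $j$. Then
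$$f_i=\sum_j\omega_{ij}f_j,\qquad g_j=\sum_i\omega_{ij}g_i.\tag{2.2}$$
Indeed, after cancelling common factors, these four relations reduce to
$$(q-w)(u-\rho)=(q-\rho)(u-w)+(\rho-w)(u-q),\qquad \rho\in\{p,y\}.$$

Suppose a down-right path of faces crosses $e'$ and then $e$. Then $f_{e'}g_e$ has poles only in $P\cup Q$, and $f_eg_{e'}$ has poles only in $W\cup Y$. Both are $O(u^{-2})$, so both pairings vanish. Also $\langle f_e,g_e\rangle=1$.

Apply this to the boundary of a quadrant which $e'$ enters, and use the second recursion in (2.2). It follows that, throughout the quadrant, $\langle f_{e'},g_e\rangle$ is the total weight of single paths from $e'$ to $e$.

*Sources.* The $j$-th entering edge has
$$f=\prod_{i<j}(u-q_i)\prod_{j<i\le N}(u-y_i)\Big/\prod_k(u-x_k).$$
These $N$ functions are linearly independent: evaluate at $q_1$, divide by $u-q_1$, and repeat. They therefore span the same space as the functions $1/(u-x_i)$. After a change of basis, the weight from source $i$ to $e$ is $\mathsf A(i,e)=\langle (u-x_i)^{-1},g_e\rangle$.

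*Sinks.* Put $\mathsf B(e,i)=\operatorname{Res}_{x_i}f_e$. On the top edge in column $j$ this is $\varphi_j(x_i)$ times a nonzero constant independent of $j$. Iterate the first recursion in (2.2) until the path reaches the top or passes column $l$. The second possibility contributes $O(l^T\vartheta^l)$, where
$$\vartheta=\max_{X\times W\times Y\times Q}\frac{(y-w)(q-x)}{(q-w)(y-x)}<1.$$
Hence $\mathsf B(e,i)$ is the total weight from $e$ to sink $i$. In these bases the source-to-sink matrix is the identity.

The two-path weight equals the product of the two turning weights minus the product of the two straight weights. So the Lindström–Gessel–Viennot lemma applies. Give finitely many edges an additional weight $1+z_e$, and put $Z=\operatorname{diag}(z_e)$. Since $\Pi$ is nilpotent on this finite set,
$$\mathbb E\prod_e(1+z_e\eta_e)=\det\big(1+\mathsf A(1-Z\Pi)^{-1}Z\mathsf B\big)=\det\big(1+Z(\mathsf B\mathsf A-\Pi)\big).$$
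Finally, $(\mathsf B\mathsf A-\Pi)(e',e)=K(e,e')$. ∎

Extend $K^z$ by continuity to real $z$ that are not poles of $f_{e'}g_e$. For $z$ to the left of $W$ we get $K^z(e,e')=-\Pi(e',e)$. Write $d$ for the distance between $e$ and $e'$.

**Lemma 2.2.**

(a) For $z$ in a compact subset of $\mathbb H$ and all $e,e'$, we have $|K^z(e,e')|\le C|f_{e'}(z)g_e(z)|/(1+d)$.

(b) Let $e\ne e'$. If one of $W,Y$ contains no pole of $f_{e'}g_e$, then $K^z(e,e')=0$ for real $z$ in that interval or in the two adjacent gaps.

*Proof.* The case $e=e'$ of (a) is immediate, so let $e\neq e'$. Let $(t,a)$ and $(t',a')$ be the midpoints $(e^++e^-)/2$ of the two edges. Each of $W,Y,P,Q$ contains only zeros or only poles of $f_{e'}g_e$. The respective orders are
$$\lfloor t'\rfloor-\lceil t\rceil,\qquad\lfloor a\rfloor-\lceil a'\rceil,\qquad\lfloor t\rfloor-\lceil t'\rceil,\qquad\lfloor a'\rfloor-\lceil a\rceil .$$

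Both $W$ and $P$ contain poles only for horizontal edges in the same row, and then exactly one of $Y,Q$ contains poles. The symmetric statement holds for $Y$ and $Q$. So the intervals containing poles form a run of at most three consecutive members of the cycle $W,Y,P,Q$. The run includes both $Q$ and $W$ exactly when $e'\prec e$.

The arc defining $K^z$ therefore always crosses $\mathbb R\cup\{\infty\}$ outside this run. The form $f_{e'}g_e\,du$ is regular at $\infty$, so (b) follows.

For (a), use one of finitely many real Möbius coordinates $\mathfrak z$ on $\mathbb H$ that puts the poles in a fixed compact subset of $(-\infty,0)$ and the zeros in one of $(0,\infty)$. Write $f_{e'}g_e\,du=H(\mathfrak z)\,d\mathfrak z/\mathfrak z$, and integrate along the circle $|\mathfrak z|=\text{const}$ through the positive axis.

With $\phi=\arg\mathfrak z\in(0,\pi)$, each zero and each pole contributes at least $c\sin\phi$ to $\partial_\phi\log|H|$. There are at least $c(1+d)$ of them. Hence
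$$|H|\le|H(\mathfrak z(z))|\,e^{-c(1+d)(\cos\phi-\cos\phi_0)}\qquad\text{for }0\le\phi\le\phi_0=\arg\mathfrak z(z).$$
Integrating gives (a). ∎

## 3. Critical points and contours

Fix a profile, and write $\mu=\mu_{\tau,\alpha}$ and $s=s_{\tau,\alpha}$. Choose $\beta_1\in I$, and choose $\beta_3$ between $P$ and $Q$. Choose $\beta_2$ between $W$ and $Y$ if $\alpha\ge1$, and between $Y$ and $P$ if $\alpha\le 1$. Then
$$G(u)=(u-\beta_1)(u-\beta_2)(u-\beta_3)$$
satisfies $G\mu\ge0$.

Call $z\in\mathbb H\cup I$ a *saddle* if $s'(z)=0$ and, in case $z\in I$, also $s''(z)=0$. For a real saddle we take $\beta_1=z$.

**Lemma 3.1.** If $z$ is a saddle, then
$$s'(u)=\frac{(u-z)(u-\bar z)}{G(u)}M(u),\qquad M(u)=\int\frac{d\nu(\rho)}{u-\rho},\qquad d\nu=\frac{G\,d\mu}{|\rho-z|^2}\ge0 .$$
Consequently:

1. $s'$ has no zero in $\mathbb H\setminus\{z\}$.
2. For $u,z$ in a compact subset of $\mathbb H$, we have $|s'(u)|\ge c|u-z|$ and $|s''(z)|\ge c$, uniformly in the profile.
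3. $s'<0$ on $I\setminus\{z\}$. If $z\in I$, then $s'''(z)<0$.

*Proof.* Put $H=G/((u-z)(u-\bar z))$. The function $Hs'-M$ is holomorphic off the five intervals. It equals $\int\frac{H(u)-H(\rho)}{u-\rho}d\mu(\rho)$, which is holomorphic near them. It vanishes at infinity because $\mu$ has total mass zero. By Liouville's theorem it is zero.

Now $\operatorname{Im}M<0$ on $\mathbb H$. This bound is uniform on compact sets because $\nu(X)\ge c$, which gives 1 and 2. On $I$ we have $M'<0$ and $M(\beta_1)=0$. So $M/G<0$ there, which gives 3. ∎

**Lemma 3.2.** For each $z\in\mathbb H\cup I$ there is a unique $\chi(z)=(\tau(z),\alpha(z))$ for which $z$ is a saddle, and $\chi(z)\in(0,\infty)^2$. Moreover:

1. Uniformly in the profile, $\chi$ is bounded and Lipschitz on compact subsets of $\mathbb H\cup I$, and bi-Lipschitz on compact subsets of $\mathbb H$.
2. $\mathcal L$ is open, and $\chi:\mathbb H\to\mathcal L$ is a homeomorphism.
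3. If profiles converge, then $\chi_N\to\chi$ locally uniformly.
4. On $I$, we have $\alpha(r)>1$, and $\tau(r)$ is strictly decreasing.

*Proof.* The saddle condition is $\Psi_z(\mu)=0$, where
$$\Psi_z(\mu)=\int\frac{(1,\rho)}{|\rho-z|^2}\,d\mu(\rho)\in\mathbb R^2.$$
Call a signed measure of total mass zero *simple* if it has constant sign on each of the five intervals, with at most two sign changes. Its signs then match those of a polynomial of degree at most two with no zeros on the intervals. Such a polynomial is a linear combination of $1$, $\rho$ and $|\rho-z|^2$. Therefore
$$|\Psi_z(\mu)|\ge c\|\mu\|\quad\text{for simple }\mu,\tag{3.1}$$
locally uniformly in $z$.

Extend the profile to negative indices by $\mathbf w_\tau=\tau\delta_w$ for a fixed $w\in W$, and similarly for the other families. The difference $\mu_m-\mu_{m'}$ has opposite signs on $W$ and $P$, has opposite signs on $Y$ and $Q$, and vanishes on $X$. So it is simple.

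By (3.1), $m\mapsto\Psi_z(\mu_m)$ is a bi-Lipschitz map $\mathbb R^2\to\mathbb R^2$. Its image is closed, and is open by invariance of domain. Hence it has a unique zero $\chi(z)$, and
$$|m-\chi(z)|\le C|\Psi_z(\mu_m)|\quad\text{for all }m.\tag{3.2}$$

If $\alpha\le0$, the signs of $\mu_m$ are $(-,\pm,+,\mp,-)$. If $\tau\le0\le\alpha$, they are $(-,-,\pm,+,+)$. In both cases $\mu_m$ is simple and nonzero. Thus $\chi(z)\in(0,\infty)^2$.

Taking $m=0$ and $m=\chi(z')$ in (3.2) gives boundedness and the Lipschitz bound. Applying (3.2) to the $N$-th profile at $m=\chi(z)$ gives 3. On compact subsets of $\mathbb H$, Lemma 3.1 gives
$$c|z-z'|\le|s'_{\chi(z')}(z)|\le C|\chi(z)-\chi(z')|.$$
This completes 1, and 2 follows by invariance of domain.

For $r\in I$, the values of $1/(r-\rho)$ increase in the order $W,Y,P,Q,X$. If $\alpha\le1$, its integrals against $\mathbf w_\tau-\mathbf p_\tau$ and against $(\mathbf y_1-\mathbf y_\alpha+\mathbf q_\alpha)-\mathbf x$ are both negative. So $\alpha(r)>1$.

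Finally, suppose $r'<r$ and $\tau(r)\ge\tau(r')$. Write $s'_{\chi(r)}-s'_{\chi(r')}=B-A$, where $-A$ is the row contribution and $B$ is the column contribution. By Lemma 3.1, $B-A$ is negative at $r'$ and positive at $r$.

Here $A$ is a nonnegative mixture of the functions $\frac{p-w}{(w-u)(p-u)}$. Since $B(r)>0$, the function $B$ is a positive mixture of the functions $\frac{q-y}{(y-u)(q-u)}$. On $I$, every function of the first kind has larger logarithmic derivative than every function of the second kind. Thus $A/B$ is nondecreasing, a contradiction. ∎

**Lemma 3.3 (universal contours).** Let $z$ be a saddle. There are Jordan curves $U,V$ through $z$, symmetric about $\mathbb R$ and depending only on $z$ and $G$, with the following properties.

1. Moving from $z$ to the real axis, $\operatorname{Re}s$ strictly decreases along $U$ and strictly increases along $V$.
2. If $z\in\mathbb H$, their real points satisfy $v_L<\beta_1<u_L<\beta_2<v_R<\beta_3<u_R$. Their tangents at $z$ lie strictly inside the descent and ascent sectors, respectively.
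3. If $z=r\in I$, then $u_L=v_L=r$ and $\beta_2<v_R<\beta_3<u_R$. The curves $U,V$ leave $r$ at angles $3\pi/4$ and $\pi/4$. Property 1 also holds for $\log|R|$, where $R=\frac{u-q}{u-y}$ with $y\in Y$ and $q\in Q$.

*Proof.* Put $\omega=(u-z)(u-\bar z)\,du/G(u)$. Its residues $c_i$ at $\beta_i$ are real, so
$$\Phi(u)=\operatorname{Re}\int_z^u\omega=\sum_ic_i\log|u-\beta_i|+\text{const},\qquad \textstyle\sum_i c_i=1.$$
The level set $\{\Phi=0\}$ is compact. By the maximum principle it has no loop in $\mathbb H$.

If $z\in\mathbb H$, then $z$ is the only critical point of $\Phi$ in $\overline{\mathbb H}$. Also $\Phi$ maps each component of $\mathbb R\setminus\{\beta_1,\beta_2,\beta_3\}$ monotonically onto $\mathbb R$. So the four level arcs leaving $z$ end one in each component, and they arrive vertically.

If $z=r$, then $c_1=0$. Two arcs leave $r$, at angles $\pi/4$ and $3\pi/4$. They end in $(\beta_2,\beta_3)$ and $(\beta_3,\infty)$ respectively.

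Let $U$ consist of the arcs ending where $G>0$, together with their reflections. Let $V$ consist of the others. Orient an arc away from $z$. On it $\omega$ is purely imaginary and nonzero, and the endpoint shows that $\omega=-i|\omega|$ on $U$ and $\omega=i|\omega|$ on $V$. Since $ds=M\omega$,
$$d\operatorname{Re}s=\operatorname{Im}M\,|\omega|<0\ \text{ on }U,\qquad d\operatorname{Re}s=-\operatorname{Im}M\,|\omega|>0\ \text{ on }V.$$
The claim about tangents follows from $\operatorname{Im}M(z)<0$.

For the last claim, note that
$$\frac{d\log R}{\omega}=\frac{(q-y)(u-\beta_2)(u-\beta_3)}{(u-r)(u-y)(u-q)}.$$
This function has positive residues, because $r<\beta_2<y<\beta_3<q$. So it too has negative imaginary part on $\mathbb H$, and the same argument applies. ∎

## 4. Bulk estimates and proof of Theorem 1

Fix a compact $\mathcal K\subset\mathbb H$. Call $e$ a *bulk edge* if $\zeta_e:=\zeta_{e^+}\in\mathcal K$. Put
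$$\gamma_e=|E_{e^+}(\zeta_e)|,\qquad \widetilde K(e,e')=K(e,e')\,\gamma_e/\gamma_{e'}.$$
Fix $\beta_1$, $\beta_3$ and the two possible values of $\beta_2$. For each edge, use a value of $\beta_2$ that is valid for both faces $e^\pm$. Then the poles of $f_e$ lie in intervals where $G<0$, and those of $g_e$ lie in intervals where $G>0$.

To prove a uniform estimate for large $N$, it suffices to prove it along a subsequence of an arbitrary sequence of data. Constants may depend on that subsequence. We may therefore assume that the profiles converge, that $e/N$ converges, that $\zeta_e\to z$, and that $G$ is fixed. Then $S_{e^\pm}/N\to s$ locally uniformly on $\mathbb H$.

### 4.1 Deforming the contours

Take the curves $U,V$ of $s$, oriented positively. Replace their ends at the real axis by vertical segments of small height $\delta$. For a small disc $D$ about $z$, we claim that off $D$ and its reflection,
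$$|f_e|\le\gamma_ee^{-cN}\ \text{ on }U,\qquad |g_e|\le\gamma_e^{-1}e^{-cN}\ \text{ on }V.\tag{4.1}$$

Away from the vertical segments this follows from Lemma 3.3. At the top of a segment, the gap in $\operatorname{Re}s$ is bounded below independently of $\delta$. Going down a segment of $U$, every numerator factor of $f_e$ decreases in modulus, and the poles stay at distance at least $c$. So $N^{-1}\log|f_e|$ increases by at most $C\delta$. The same argument applies to $g_e$ on $V$, and (4.1) follows for small $\delta$.

The bounds (4.1) survive small perturbations of the curves. Inside $D$ we may replace each curve by a straight segment through any point $z_N\to z$, with direction tending to the steepest direction. We join the segment to the old curve along $\partial D$.

Given two edges, use the curve $V$ of $e$ and the curve $U$ of $e'$. Perturb them so that their real points are distinct and they meet transversally in finitely many points. Then
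$$K(e,e')=J+\sum_{c\in U\cap V\cap\mathbb H}\pm K^c(e,e')+\mathbf 1_{v_L>u_L}K^{v_L}(e,e'),\tag{4.2}$$
where the sign is $+$ at points where $V$ exits $U$, and
$$J=\frac1{(2\pi i)^2}\oint_V\oint_U\frac{f_{e'}(u)g_e(v)}{u-v}\,du\,dv .$$

To prove (4.2), note that $f^X_{e'}g_e$ has no poles in $X$. So we may replace $\Gamma$ by $V$ in Proposition 2.1. Then insert
$$f^X(v)=\mathbf 1_{v\text{ outside }U}\,f(v)+\frac1{2\pi i}\oint_U\frac{f(u)\,du}{u-v}.\tag{4.3}$$
An arc of $V$ outside $U$ running from $c_1$ to $c_2$ in $\overline{\mathbb H}$ contributes, together with its reflection, $K^{c_1}-K^{c_2}$. Adding $-\Pi=K^{v_L}$ gives (4.2) with one extra term, $\mathbf 1_{v_R<u_L}K^{v_R}$.

If $v_R<u_L$, then $e$ uses the left value of $\beta_2$ and $e'$ uses the right one. In that case $Y$ contains no pole of $f_{e'}g_e$, and $v_R$ lies between $W$ and $P$. So the extra term vanishes by Lemma 2.2(b).

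For two bulk edges $v_L<\beta_1<u_L$, so the last term of (4.2) is absent as well.

### 4.2 The estimates

Apply Lemma 3.3 to $S=S_{e^+}$ at $\zeta=\zeta_e$. Let $\mathfrak u$ and $\mathfrak v$ be the unit directions of steepest descent and ascent nearest to the oriented tangents of $U$ and $V$. The arcs leave $\zeta$ toward $v_L,u_L,v_R,u_R$ in counterclockwise order. Hence
$$\mathfrak v=-i\mathfrak u,\qquad \mathfrak u^2S''(\zeta)=-|S''(\zeta)|.\tag{4.4}$$
Define
$$A_e(\zeta)=\frac{\gamma_e^{-1}f_e(\zeta)\,\mathfrak u}{i\sqrt{2\pi|S''(\zeta)|}},\qquad B_e(\zeta)=\frac{\gamma_e\,g_e(\zeta)\,\mathfrak v}{i\sqrt{2\pi|S''(\zeta)|}},$$
and let $A_e(\bar\zeta),B_e(\bar\zeta)$ be their complex conjugates. All four are $O(N^{-1/2})$.

**Proposition 4.1.** The following hold uniformly for bulk edges and large $N$.

(a) If $e,e'$ are within distance $L\in[1,\sqrt N]$ of a face $F$, then
$$|K(e,e')-K^{\zeta_F}(e,e')|\,\gamma_e/\gamma_{e'}\le CL/N.$$

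(b) $|\widetilde K(e,e')|\le C/(1+d)$.

(c) If $d\ge\varepsilon N$, then
$$\widetilde K(e,e')=\sum_{z\in\{\zeta_e,\bar\zeta_e\}}\ \sum_{z'\in\{\zeta_{e'},\bar\zeta_{e'}\}}\frac{B_e(z)A_{e'}(z')}{z'-z}+O_\varepsilon(N^{-3/2}).$$

*Proof.* Suppose first that $d=o(N)$. The two edges have the same limit $s$, so $U$ and $V$ are disjoint outside $D$ and its reflection. Inside $D$ we use orthogonal segments. They cross once, with sign $+$ in (4.2).

*(a)* Use the steepest directions of $S_F$ through $\zeta=\zeta_F$, so that $K-K^\zeta=J$. By Lemma 3.2, $\zeta_e$ and $\zeta_{e'}$ are within $O(N^{-1/2})$ of $\zeta$. Since they are critical points, $|f_{e'}(\zeta)g_e(\zeta)|\asymp\gamma_{e'}/\gamma_e$.

In arclength coordinates $\sigma=(\sigma_1,\sigma_2)$ on the two segments we have $|u-v|=|\sigma|$, and
$$f_{e'}(u)g_e(v)=f_{e'}(\zeta)g_e(\zeta)\exp\Big(-\tfrac12|S_F''(\zeta)||\sigma|^2+O(N|\sigma|^3+L|\sigma|)\Big).$$
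The Gaussian term integrates to zero on symmetric segments, because $1/(u-v)$ is odd in $\sigma$. After multiplication by $\gamma_e/\gamma_{e'}$, the remainder is at most
$$C\int_{\mathbb R^2}(N|\sigma|^2+L)e^{-cN|\sigma|^2}d\sigma\le CL/N.$$
The parts with one variable near $\zeta$ and the other near $\bar\zeta$ contribute $O(1/N)$. The rest is exponentially small by (4.1).

*(c)* Now the limiting saddles are distinct. Perturb each curve to avoid the other saddle, and shrink the discs. By (4.1) and Lemma 2.2(a), every crossing term in (4.2) is exponentially small. Laplace's method at the four pairs of saddles gives the formula.

*(b)* For $1+d\le\sqrt N$, use (a) and Lemma 2.2(a). For $d\asymp N$, use (c). It remains to treat $\sqrt N-1\le d=o(N)$.

Let the segments of $V$ and $U$ pass through $\zeta_e$ and $\zeta_{e'}$. At their crossing, $|f_{e'}g_e|\le C\gamma_{e'}/\gamma_e$. So the crossing term contributes $O(1/d)$ by Lemma 2.2(a).

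In $J$ the normalized numerator is $O(e^{-cN|\sigma|^2})$, and $|\zeta_e-\zeta_{e'}|\asymp d/N$ by Lemma 3.2. In the region $|\sigma|\le cd/N$ we have $|u-v|\ge cd/N$, so this region contributes $O(1/d)$. The remaining part of the two segments contributes $O(N^{-1/2}e^{-cd^2/N})=O(1/d)$. The other parts of $J$ are bounded as in (a). ∎

### 4.3 Proof of Theorem 1

By Lemma 3.2, the edges near $F$ are bulk edges for a slightly larger compact set. Conjugate both determinants by $\gamma$. Their entries are then bounded and differ by $O(L/N)$, by Proposition 4.1. This proves the first claim.

For the second, put $F=(t,a)$, $E=E_F$ and $S=S_F$. Summing $K(e,e)$ over the vertical edges to the left of $F$ and using (2.1) gives
$$N-\mathbb Eh(F)=\frac1{(2\pi i)^2}\oint_\Gamma\oint_X\left(\frac{E(u)}{E(v)}-\frac{E_{t,0}(u)}{E_{t,0}(v)}\right)\frac{du\,dv}{(u-v)^2}.$$
All zeros of $E_{t,0}$ lie inside $\Gamma$. Taking the residue at $v=u$ shows that the subtracted integral equals $\frac1{2\pi i}\oint_XS_{t,0}'=-N$. Hence, integrating by parts,
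$$\mathbb Eh(F)=\frac1{2\pi i}\oint_\Gamma\frac{(E^X)'}{E}=\frac1{2\pi i}\oint_\Gamma\frac{(1+E^X)S'}{E}.$$

Formula (4.3) holds with $1+E^X$ on the left and $E$ on the right. In $X$, the last integrand has the same poles and residues as $S'$. Deforming $\Gamma$ to $V$ therefore gives
$$\mathbb Eh(F)=-\frac1{2\pi i}\int_{\bar\zeta_F}^{\zeta_F}S'+\frac1{(2\pi i)^2}\oint_V\oint_U\frac{E(u)S'(v)}{E(v)(u-v)}\,du\,dv,$$
where the arc crosses $\mathbb R$ in $I$.

On $I$ we have $\operatorname{Im}S=\pi N$, so the first term is $N-\frac1\pi\operatorname{Im}S(\zeta_F)$. The proof of (4.1) applies to $E$ and to each of the $O(N)$ summands of $S'/E$. Near the saddle, $|S'(v)|\le CN|\sigma|=CN|u-v|$. So the double integral is $O(1)$. ∎

**Sharpness.** In a constant environment, the theorem shows that a vertical edge $e$ has density $\frac1\pi\arg\frac{\zeta_e-q}{\zeta_e-y}+O(1/N)$. This function of $\zeta_e$ has nonzero gradient, and $\chi$ is bi-Lipschitz. So for large $L$, the density varies by at least $cL/N$ within distance $L$.

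## 5. Passing through the arctic curve

From now on the profiles converge. Fix $r\in I$ and put $(t,a_0)=\lfloor N\chi_N(r)\rfloor$. Then $S'_{t,a_0}(r)$ and $S''_{t,a_0}(r)$ are $O(1)$, while $-S'''_{t,a_0}(r)\asymp N$.

Let $e_b$ be the vertical edge with $e_b^+=(t,b)$, and put $k=|b-a_0|$. Since $(\log R)'(r)>0$, for $b<a_0$ and $u$ near $r$ we have
$$S'_{t,b}(u)=-c_NN(u-r)^2\big(1+O(|u-r|)\big)-c'_bk\big(1+O(|u-r|)\big)+O(1),$$
with positive $c_N,c_b'\asymp1$.

By Rouché's theorem, for small $\varepsilon_0$ and $N^{1/3}<a_0-b\le\varepsilon_0N$, the point $\zeta_{t,b}$ exists and
$$\operatorname{Im}\zeta_{t,b}\asymp|\zeta_{t,b}-r|\asymp\sqrt{k/N}.$$
In the same way, for the limiting profile, $\chi(r)-(0,\varepsilon)\in\mathcal L$ for $0<\varepsilon\le\varepsilon_0$. Its saddle tends to $r$ as $\varepsilon\to0$. The points $\chi(r)+(0,\varepsilon)$ with $\varepsilon\ge0$ have $s'(r)\ge0$, so by Lemma 3.1 they lie outside $\mathcal L$.

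The *tail of $r$* consists of the edges $e_b$ with $b\ge a_0-\varepsilon_0N$. On it define
$$(\gamma_{e_b},\ell_{e_b})=\begin{cases}\big(|E_{t,b}(\zeta_{t,b})|,\ (Nk)^{-1/4}\big),&b<a_0-N^{1/3},\\ \big(|E_{t,b}(r)|,\ (N^{1/3}+k)^{-1}\big),&b\ge a_0-N^{1/3}.\end{cases}$$
Then for $\varepsilon\le\varepsilon_0$,
$$\sum_{b\ge a_0-\varepsilon N}\ell_{e_b}^2\le C(\sqrt\varepsilon+N^{-1/3}).\tag{5.1}$$

**Lemma 5.1.** Let $e$ lie on the tail of $r$. Let $e'$ either lie on the tail of some $r'\ne r$, or be a bulk edge at distance at least $cN$ from $e$. In the second case put $\ell_{e'}=N^{-1/2}$. Then
$$|\widetilde K(e,e')|+|\widetilde K(e',e)|\le C\ell_e\ell_{e'}.$$

*Proof.* We again pass to subsequences. For each edge we construct contours and a small disc $D$ about the limiting saddle such that
$$\int_U|f_e||du|\le C\gamma_e\ell_e,\qquad |f_e|\le C\gamma_e\ell_ee^{-cN}\ \text{ on $U$ off $D$ and its reflection}.\tag{5.2}$$
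We require the same bounds for $g_e$ on $V$, with $\gamma_e^{-1}$ in place of $\gamma_e$.

Section 4 gives this for bulk edges, including tail edges with $a_0-b\asymp N$. For the other tail edges, start from the curves of Lemma 3.3 at $z=r$, with vertical segments at $u_R$ and $v_R$. We treat $U$; the bounds on $V$ are symmetric.

*Case $b\ge a_0$.* Lemma 3.3 and compactness of $Y\times Q$ give $|R(u)|\le|R(r)|e^{-c|u-r|}$ on $U$. Combining this with Taylor's formula in $D$ and (4.1) outside $D$, both applied to $E_{t,a_0}$, we get
$$|f_{e_b}(u)|\le C\gamma_{e_b}\exp\big(-cN|u-r|^3-ck|u-r|\big).\tag{5.3}$$
This implies (5.2).

*Case $a_0-N^{1/3}\le b<a_0$.* In $D$, the bound (5.3) holds with $+Ck$ in place of $-ck$. Outside $D$, (4.1) applies directly. Again (5.2) follows.

*Case $N^{1/3}<a_0-b=o(N)$.* Put $\zeta=\zeta_{t,b}$ and $\epsilon=\operatorname{Im}\zeta$, and write
$$S'_{t,b}(u)=-N(u-\zeta)(u-\bar\zeta)\Lambda(u).$$
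On $D$ we have $\Lambda\to-s'(u)/(u-r)^2$ uniformly. So if $D$ is small, $|\Lambda|\ge c$ and $|\arg\Lambda|\le\pi/8$.

Inside $D$, replace the upper half of $U$ by the line $u=\zeta+\sigma e^{3\pi i/4}$, $\sigma\ge-\sqrt2\,\epsilon$, which starts on the real axis. Along it,
$$\frac d{d\sigma}\operatorname{Re}S_{t,b}=-N\sigma\operatorname{Re}\big[\Lambda\,(2\epsilon+\sigma e^{i\pi/4})\big].$$
The number $2\epsilon+\sigma e^{i\pi/4}$ has modulus at least $\epsilon$ and argument in $[-\pi/4,\pi/4]$. Hence $|f_{e_b}|\le C\gamma_{e_b}e^{-cN\epsilon\sigma^2}$. Since $(N\epsilon)^{-1/2}\asymp\ell_{e_b}$, this and (4.1) give (5.2). For $V$, use the direction $e^{i\pi/4}$.

Now apply (4.2). The two limiting saddles are distinct, so we can make each curve avoid the other disc. By (5.2) and Lemma 2.2(a), the term $J$ and the crossing terms obey the required bound.

It remains to remove the last term of (4.2). Suppose first that one saddle is real and the other is not. For the nonreal one, $\operatorname{Re}s$ decreases on $I$ by Lemma 3.1. So we may slide the left endpoint of its $U$ to the right along $I$, or that of its $V$ to the left, while preserving (4.1). We do this before choosing the discs, and obtain $v_L<u_L$.

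Suppose next that both saddles are real and $v_L>u_L$. Since $\tau$ decreases on $I$, the edge supplying $V$ lies in a lower row than the edge supplying $U$. So the integrand has no pole in $W$, and $K^{v_L}=0$ by Lemma 2.2(b). ∎

**Proof of Theorem 3.** Take the curves of Lemma 3.3 at $r$. Within distance $N^{-1/3}$ of $r$, replace each by a vertical chord. Then $V$ lies inside $U$. Since $\Pi=0$ between vertical edges of one level, $K(e_b,e_{b'})=J$.

By (2.1), $f_{e_b}(r)g_{e_b}(r)=-\varkappa(\xi_{b+1}-\xi_b)$, and $\xi_{b+1}-\xi_b\asymp N^{-1/3}$. Substitute $u=r+\tilde u/\varkappa$ and $v=r+\tilde v/\varkappa$. Taylor's formula and (5.3) give, for bounded $\xi_b,\xi_{b'}$,
$$\frac{f_{e_b}(r)}{f_{e_{b'}}(r)}\,\frac{K(e_b,e_{b'})}{\xi_{b+1}-\xi_b}=\frac1{(2\pi i)^2}\iint\frac{e^{\tilde v^3/3-\xi_b\tilde v-\tilde u^3/3+\xi_{b'}\tilde u}}{\tilde v-\tilde u}\,d\tilde u\,d\tilde v+o(1).$$
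The integral is the Airy kernel.

The bound (5.3) remains valid on the chords, where $|u-r|\asymp N^{-1/3}$. So the left side is $O(e^{-c(\xi_b+\xi_{b'})})$ whenever $\xi_b,\xi_{b'}$ are bounded below. By Hadamard's inequality and dominated convergence, the Fredholm series for the probability that no $e_b$ with $\xi_b>\xi$ is occupied converges to $\det(1-K_{\rm Airy})_{L^2(\xi,\infty)}$. ∎

## 6. Proof of Theorem 2

### Step 1: separated paths

Fix $n$, a compact subset of $\mathcal L$, and points $r_1<\dots<r_n$ in $I$. Use the locally bi-Lipschitz chart
$$\Upsilon=(\operatorname{Re}\zeta,\log\operatorname{Im}\zeta):\mathcal L\to\mathbb R^2.$$
Fix distinct downward unit vectors $\mathbf n_1,\dots,\mathbf n_n$, ordered from left to right.

Let $F_1,\dots,F_n$ be faces, not necessarily distinct, with $F_i/N$ in the compact set. Put $\mathbf z_i=\Upsilon(F_i/N)$. Label the faces so as to maximize $\sum_i\mathbf z_i\cdot\mathbf n_i$. Then $(\mathbf z_i-\mathbf z_j)\cdot(\mathbf n_i-\mathbf n_j)\ge0$.

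Projecting on $\mathbf n_i-\mathbf n_j$ and then using the triangle inequality gives, for $i\ne j$ and $\sigma,\sigma'\ge0$,
$$|(\mathbf z_i+\sigma\mathbf n_i)-(\mathbf z_j+\sigma'\mathbf n_j)|\ge c\,(|\mathbf z_i-\mathbf z_j|+\sigma+\sigma').$$

Follow these rays to the horizontal line at height $-H$. For a large fixed $H$, their endpoints are ordered and separated. Continue by straight segments to the points $(r_i,-2H)$. For small $\varepsilon_0$, the liquid parts of the limiting tails of the $r_i$ lie in disjoint vertical half-strips below these points. Join each curve to the start of its tail within that half-strip.

Map the curves back to $\mathcal L$ and approximate them by lattice paths of faces. We obtain paths $\mathcal P_i$ that start at $F_i$, cross $O(N)$ bulk edges, and then follow the tail of $r_i$. Since $h(t,b)\to0$ boundedly as $b\to\infty$,
$$h(F_i)=\sum_{e\in\mathcal P_i}\pm\eta_e,$$
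with sign $+$ when the path crosses from $e^+$ to $e^-$.

Let $d_0=\min_{i\ne j}|F_i-F_j|$. Before the tails, the distance $d$ between the $k$-th edge of one path and the $k'$-th edge of another satisfies $1+d\ge c(1+d_0+k+k')$. Each tail is at distance at least $cN$ from the other paths.

### Step 2: a uniform moment bound

For the $k$-th edge of a path before its tail, put $\ell_e=(1+d_0+k)^{-1/2}$. This is at least $cN^{-1/2}$. Proposition 4.1(b) and Lemma 5.1 give $|\widetilde K(e,e')|\le C\ell_e\ell_{e'}$ for edges on different paths.

Write $\bar\eta=\eta-\mathbb E\eta$. For distinct edges $e_i\in\mathcal P_i$,
$$\mathbb E\prod_i\bar\eta_{e_i}=\det\big[\mathbf 1_{i\ne j}\widetilde K(e_i,e_j)\big]=O\Big(\prod_i\ell_{e_i}^2\Big).\tag{6.1}$$
The bound persists if some edges coincide. Indeed, a repeated edge has $\ell_e\asymp1$, and a power of $\bar\eta_e$ is an affine function of $\bar\eta_e$ with bounded coefficients.

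Summing (6.1) and using (5.1), we obtain
$$\Big|\mathbb E\prod_i\bar h(F_i)\Big|\le C\log^n\Big(2+\frac N{1+d_0}\Big).\tag{6.2}$$

### Step 3: the limit

Let $F_i=\lfloor Nm_i\rfloor$ with the $m_i$ distinct. Then $d_0\asymp N$, so $\sum_{e\in\mathcal P_i}\ell_e^2=O(1)$.

Cut each tail at $b=a_0-\lfloor\varepsilon N\rfloor$. By (5.1) and (6.1), this changes the moment by $O(\sqrt\varepsilon+N^{-1/3})$. The saddle at the new endpoint of $\mathcal P_i$ converges to a point $o_i\in\mathbb H$, and $o_i\to r_i$ as $\varepsilon\to0$.

Insert Proposition 4.1(c) in the remaining $O(N^n)$ determinants. The total error is $O_\varepsilon(N^{-1/2})$. After expansion, each edge carries a factor $\pm A_e(z)B_e(z')$ with $z,z'\in\{\zeta_e,\bar\zeta_e\}$. The remaining Cauchy factors are bounded and change by $O(1/N)$ per step.

Let $\Delta$ denote the increment along a step of the path, and write $\zeta=\zeta_e$ and $S=S_{e^+}$. By (2.1) and Taylor's formula,
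$$\zeta_{e^-}-\zeta_{e^+}=\frac{f_e(\zeta)g_e(\zeta)}{S''(\zeta)}+O(N^{-2}).$$
Together with (4.4), this gives
$$\pm A_e(\zeta)B_e(\zeta)=\pm\frac{f_e(\zeta)g_e(\zeta)}{2\pi iS''(\zeta)}=\frac{\Delta\zeta}{2\pi i}+O(N^{-2}).\tag{6.3}$$

For the mixed terms, put $\Theta_F=E_F(\zeta_F)/E_F(\bar\zeta_F)$, which has modulus one. Since $\zeta_F$ is critical, moving it by $O(1/N)$ changes this ratio by $O(1/N)$. So (2.1) and (4.4) give
$$\pm A_e(\zeta)B_e(\bar\zeta)=\pm\frac{i\,f_e(\zeta)g_e(\bar\zeta)}{2\pi|S''(\zeta)|}=-\frac{\Delta\Theta}{4\pi\operatorname{Im}\zeta\,|S''(\zeta)|}+O(N^{-2}).\tag{6.4}$$

The coefficient of $\Delta\Theta$ is $O(1/N)$ and changes by $O(N^{-2})$ per step. Summation by parts along that path shows that every term containing (6.4) or its conjugate contributes $O_\varepsilon(1/N)$ in total. This step requires no regularity of the environment.

By (6.3), the other terms are Riemann sums for
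$$\int\!\cdots\!\int\det\left[\frac{\mathbf 1_{i\ne j}}{z_j-z_i}\right]\prod_i\frac{dz_i}{2\pi i}.$$
Here $z_i$ runs from $\zeta_i=\zeta(m_i)$ to $o_i$, and along the reflected curve from $\bar o_i$ to $\bar\zeta_i$. The curves for different $i$ are disjoint.

By an identity in [K1], the determinant equals $\sum_{\text{pairings}}\prod_{\{i,j\}}(z_i-z_j)^{-2}$, and in particular vanishes for odd $n$. Since $\partial_z\partial_{z'}\log(z-z')=(z-z')^{-2}$, the pair $\{i,j\}$ integrates to
$$\mathcal G(\zeta_i,\zeta_j)-\mathcal G(o_i,\zeta_j)-\mathcal G(\zeta_i,o_j)+\mathcal G(o_i,o_j).$$
As $\varepsilon\to0$ the last three terms vanish, because the $r_i$ are real and distinct. This proves the moment formula.

### Step 4: convergence of the field

For $F_i=\lfloor Nm_i\rfloor$, the right side of (6.2) is at most $C\log^n(2+1/\min_{i\ne j}|m_i-m_j|)$, which is locally integrable. By dominated convergence, all joint moments of the variables $\int\phi(m)\bar h(\lfloor Nm\rfloor)\,dm$, with $\phi\in C_c^\infty(\mathcal L)$, converge to the Gaussian ones.

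The Bessel kernel of $(1-\nabla^2)^{-\delta/2}$ is integrable against the bound (6.2) with $n=2$. So $\mathbb E\|\phi\bar h\|^2_{H^{-\delta/2}}$ is bounded. Compact Sobolev embedding gives tightness in $H^{-\delta}_{\rm loc}$, which completes the proof. ∎

## 7. Proof of Corollary 4

By the strong law of large numbers, the profiles converge almost surely to a profile that is linear in $\tau$ and $\alpha$. So Theorems 2 and 3 apply.

Let $F=\lfloor Nm\rfloor$ and $\zeta=\zeta(m)$. By (6.2), the conditional variance of $h(F)$ given the environment is almost surely $O(\log^2N)$. By Theorem 1, its conditional mean is $N-\frac1\pi\operatorname{Im}S_F(\zeta_F)+O(1)$.

The variable $S_F'(\zeta)$ is a sum of $O(N)$ independent bounded terms and has mean $O(1)$. By Lemma 3.1, $\zeta_F-\zeta=O(N^{-1/2})$ in probability. Hence $S_F(\zeta_F)-S_F(\zeta)=O(1)$ in probability.

It remains to apply the multivariate central limit theorem to the sums $\operatorname{Im}S_F(\zeta)$. For $m=(\tau,\alpha)$ put
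$$\theta(\rho)=\arg(\zeta(m)-\rho),\qquad Z_\beta=\mathbf 1_{\beta\le1}\theta(y_1)+\mathbf 1_{\beta\le\alpha}\big(\theta(q_1)-\theta(y_1)\big).$$
Mark the same quantities for a second point $m'$ by primes. The limiting covariance is
$$\frac1{\pi^2}\Big[\operatorname{Cov}\big(\theta(x_1),\theta'(x_1)\big)+\min(\tau,\tau')\operatorname{Cov}\big(\theta(w_1)-\theta(p_1),\theta'(w_1)-\theta'(p_1)\big)+\int_0^\infty\operatorname{Cov}(Z_\beta,Z'_\beta)\,d\beta\Big].\tag{7.1}$$
∎
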